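\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\pgl}{\operatorname{PGL}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bF}{\mathsf{F}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\bE}{\mathsf{E}}

\title[Optimal bounds for automorphism groups of foliations]{Optimal bounds for automorphism groups of foliations on projective spaces}
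\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a holomorphic foliation of degree $d\geq2$ on $\PP^n$, of any dimension and with arbitrary singularities, whose automorphism group is finite. If $d\geq14$ or $n\geq400$, we prove that the order of this group is at most
$\max\{(n+1)!\,(d-1)^n,\ (n-1)!\,d\,(d+1)^{n-1}\}$.
The bound is optimal, it fails in degree $13$, and we describe the foliations that attain it. For all but finitely many pairs $(n,d)$ we also find the optimal bounds for foliations by curves, for foliations by curves with isolated singularities, and for foliations of codimension one.
\end{abstract}

\maketitle

\section{Introduction}

How many symmetries an object of given degree can have is a classical question in projective geometry. For smooth hypersurfaces it was settled only recently, by Yang, Yu and Zhu \cite{YYZ} and by Esser and Li \cite{EL}: with finitely many exceptions, the Fermat hypersurface is the most symmetric one.

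For foliations, Corr\^ea and Fassarella \cite{CF} gave a polynomial bound in codimension one on $\PP^n$ and applied it to surfaces. The first optimal bound is due to Corr\^ea and Muniz \cite[Section 4]{CM}. They considered a foliation $\F$ of degree $d\geq3$ on $\PP^2$ whose automorphism group is finite and preserves a triangle. Assuming that the sides are not $\F$--invariant and carry only reduced singularities, they proved that
\[
|\aut(\F)|\leq3(d^2+d+1),
\]
with equality for the Jouanolou foliation. Muniz and Rosas \cite{MR} then removed every hypothesis but finiteness. The maximum becomes $24$, $39$, $216$ for $d=2,3,4$, and $6(d-1)^2$ for $d\geq5$. Both works rest on the list of finite subgroups of $\pgl(3,\C)$. The later bounds of Spicer and Svaldi \cite{SS} and of Xu \cite{Xu} also concern surfaces, and we know of no optimal bound on $\PP^n$ for any $n\geq3$.

Here we extend the optimal bound to all projective spaces and to leaves of any dimension, assuming only that $\aut(\F)$ is finite. Put
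\begin{gather*}
\bF=(n+1)!\,(d-1)^n,\\
\bH=(n-1)!\,d\,(d+1)^{n-1},\qquad \bS=(n-1)!\,d^{n-1}(d+1).
\end{gather*}
Our main result, Theorem \ref{main}, states that if $d\geq14$ or $n\geq400$, then
\[
|\aut(\F)|\leq
\begin{cases}
\max\{\bF,\bH\}&\text{for any foliation of degree }d\geq2,\\
\max\{\bF,\bS\}&\text{for a foliation by curves of degree }d\geq3,\\
\bF&\text{if moreover its singularities are isolated.}
\end{cases}
\]
All three bounds are attained, and the extremal foliations are determined. The number $\bF$ comes from the Fermat foliation. For fixed $d$ and large $n$ it is exceeded by $\bH$ and $\bS$ by an exponential factor, so the answer differs from the one that the plane suggests. The first two bounds fail for $(n,d)=(5,13)$, hence the threshold $14$ cannot be lowered in them.

In codimension one we show, for all but finitely many $(n,d)$, that the maximum is $\bH$ if $n>d$, and the larger of
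\[
\bD=(n+1)!\,(d+1-n)^n,\qquad \bE=n!\,(d+1)^{n-1}(d+1-n)
\]
if $n\leq d$ (Theorem \ref{codim}). For foliations by curves of degree two and large $n$, it is $(n+2)!$ (Theorem \ref{two}). In each of the four classes finitely many pairs $(n,d)$ remain, and we do not determine the maximum for them.

From \cite{YYZ,EL} we take the idea of splitting the group into primitive pieces, estimating these by a theorem of Collins \cite{Col}, and comparing with the Fermat example. We therefore depend on the classification of finite simple groups. In place of smoothness we use a study of the weights of a form defining $\F$.

Section 2 fixes the notation. Section 3 bounds the diagonal automorphisms. In Section 4 we show that a large automorphism group permutes all but at most two coordinates, through their alternating or symmetric group. Section 5 contains the main theorem and the examples. The last two sections treat codimension one and degree two.

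\section{Holomorphic Foliations on Projective Spaces}

Let $N=n+1\geq3$ and $V=\C^N$, and let $R$ be the radial vector field on $V$. A foliation $\F$ on $\PP^n$ of dimension $r\geq1$, codimension $q=n-r\geq1$ and degree $d$ is given by an integrable $q$--form $\omega$ on $V$, unique up to a constant. Its coefficients are coprime homogeneous polynomials of degree $d+1$, it is decomposable at every point, and $i_R\omega=0$. We will never use integrability, so our bounds also hold for distributions. Euler's formula reads
\begin{equation}\label{euler}
i_R\,\di\omega=(d+q+1)\,\omega.
\end{equation}
If $r=1$, then $\di\omega=i_v(\di x_0\wedge\dots\wedge\di x_n)$ for a homogeneous vector field $v$ of degree $d$. This field defines $\F$, and so does $v+hR$ for every form $h$ of degree $d-1$.

The group $\aut(\F)<\pgl(V)$ consists of the classes of the linear maps that multiply $\omega$ by a constant. These maps also multiply $\di\omega$ and $v$ by constants. \emph{Throughout, $d\geq2$ and $G=\aut(\F)$ is finite.}

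\subsection{Weights}
Consider a decomposition $V=V_1\oplus\dots\oplus V_m$ into \emph{blocks} of dimensions $n_i$. Let $A<G$ be the subgroup of elements that act by a scalar on each block. The \emph{weights} of $\omega$ are the multidegrees of its terms, where $\di x$ has the same multidegree as $x$. They form a set $W\subset\Z^m$. By (\ref{euler}) they are also the weights of $\di\omega$. Separating coefficients from differentials in $\di\omega$, we can write each $w\in W$ as
\begin{equation}\label{wt}
w=\alpha+\gamma,\qquad \alpha,\gamma\in\Z_{\geq0}^m,\quad|\alpha|=d,\quad|\gamma|=q+1,\quad\gamma_i\leq n_i,
\end{equation}
where $|\cdot|$ is the sum of the entries. Let $\ep_1,\dots,\ep_m$ be the standard basis of $\Z^m$. If $r=1$, the weights of $v$ are the vectors $w-(n_1,\dots,n_m)$, and they have the form $\alpha-\ep_j$.

Let $L=\{z\in\Z^m:|z|=0\}$, which is the character group of $(\C^*)^m/\C^*$, and let $\Lambda\subset L$ be generated by the differences of weights. Then $A$ is the annihilator of $\Lambda$, hence
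\[
|A|=(L:\Lambda).
\]

\section{Diagonal Automorphisms of Foliations}

We begin with an estimate for determinants.

\begin{lemma}\label{det}
Let $\delta\geq2$. Suppose that each row of an $m\times m$ matrix has the form $\alpha-\ep_j$, with $\alpha\in\Z_{\geq0}^m$ and $|\alpha|=\delta$. Then its determinant has absolute value at most $\delta^m-1$.
\end{lemma}

\begin{proof}
This absolute value is convex in each row, so we may assume that the rows are $\delta\ep_i-\ep_j$, possibly with $i=j$. We use induction, the case $m=1$ being clear. If some column has at most one nonzero entry, expansion along it gives the bound $\delta(\delta^{m-1}-1)$. Otherwise every row and every column has exactly two nonzero entries, and the matrix splits into cycles. A cycle of length $l$ has determinant $\pm\delta^p\pm\delta^{l-p}$. The two signs are opposite, since the determinant vanishes when $\delta$ is replaced by $1$. So each cycle contributes a factor at most $\delta^l-1$.
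\end{proof}

For $n=2$ and $m=3$, the next result is the bound $d^2+d+1$ of \cite{CM,MR}.

\begin{proposition}\label{diag}
We have
\[
|A|\leq\frac{\delta^m-1}{\delta-1}
\]
with $\delta=d+2$. If $r=1$, this also holds with $\delta=d$.
\end{proposition}

\begin{proof}
Let $r=1$ and $\delta=d$. Since $A$ is finite, $v$ has $m$ affinely independent weights $z_i$. They satisfy $|z_i|=\delta-1$. Hence $|\det(z_1,\dots,z_m)|$ is $\delta-1$ times the index in $L$ of the lattice spanned by the $z_i-z_1$. This index is at least $|A|$, and Lemma \ref{det} applies.

In general, write $\omega=\sum\omega_I\,\di x_I$ in coordinates adapted to the blocks, and fix $I$ with $\omega_I\neq0$. Let $\omega'$ be the sum of the terms $\omega_{I'}\di x_{I'}$ for which $I'\setminus I$ has at most one element. By the usual affine chart of the Grassmannian, a decomposable form with nonzero $I$--th coefficient is determined by these terms. Thus a diagonal map multiplies $\omega$ by a constant if and only if it does so to $\omega'$. After subtracting the multidegree of $\di x_I$, the weights of $\omega'$ become $(\alpha+\ep_i)-\ep_j$ with $|\alpha|=d+1$. The previous argument now applies with $\delta=d+2$.
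\end{proof}

\subsection{Symmetric Sets of Coordinates}\label{sym}
Let $\Omega$ be a set of $a$ one-dimensional blocks. In this subsection we assume that $W$ is invariant under the alternating group $\Alt(\Omega)$ and $a\geq5$, or under the symmetric group $\Sym(\Omega)$ and $a\geq3$. Let $U$ be the sum of the other blocks and $b=\dim U=N-a$. We write $x_1,\dots,x_a$ for the coordinates of $\Omega$, $y$ for those of $U$, and $\one=(1,\dots,1)\in\Z^\Omega$. Since $A$ is finite, some weight is not constant on $\Omega$. Hence
\[
e=\gcd\{w_i-w_j: w\in W,\ i,j\in\Omega\}
\]
satisfies $1\leq e\leq d+1$, by (\ref{wt}). Let $A'<A$ be the group attached to the decomposition in which the blocks of $\Omega$ are merged into one.

\begin{lemma}\label{merge}
$|A|\leq e^{a-1}|A'|$.
\end{lemma}

\begin{proof}
Let $L_\Omega\subset L$ consist of the vectors supported on $\Omega$. Then $|A|=(L_\Omega:\Lambda\cap L_\Omega)\,|A'|$, so it suffices to show that $\Lambda\supset(w_i-w_j)L_\Omega$ for $w\in W$ and $i,j\in\Omega$. In the symmetric case, $w-(i\,j)w=(w_i-w_j)(\ep_i-\ep_j)$ lies in $\Lambda$. In the alternating case, choose a $3$--cycle $\sigma$ such that $z=w-\sigma w\in\Lambda$ has $z_i=w_i-w_j$, and two indices $k,l\in\Omega$ fixed by $\sigma$. Then $z_k=z_l=0$, so $z-(i\,k)(k\,l)z=z_i(\ep_i-\ep_k)$ lies in $\Lambda$. In both cases we conclude by double transitivity.
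\end{proof}

\begin{lemma}\label{shape}
Suppose that $e=d+1$ or $e=d\geq3$. Then each weight restricts on $\Omega$ to $\rho\one$ or $\rho\one+e\ep_i$, with $\rho\geq0$. Moreover, either $q\leq b$, or $e=d$ and $r\leq b$.

In particular, one always has $e\leq d$ if $r=1$.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{wt}), since $2e-2>d$. Take a weight that restricts to $\rho\one+e\ep_i$. If $\rho=0$, then $q+1=|\gamma|\leq b+1$. If $\rho\geq1$, then $e=d$, $\rho=1$ and $\alpha=d\ep_i$. So $\gamma$ restricts to $\one$, and $r=N-|\gamma|\leq b$. Finally, $r=1$ implies $q=a+b-2>b$.
\end{proof}

\begin{lemma}\label{field}
Suppose that $r=1$, $e=d$ and $a\geq5$. Then
\begin{equation}\label{nf}
v=\sum_{i=1}^ax_i^d\,\xi_i+\sum_{i=1}^ah_i(y)\,x_i\partial_{x_i}+v_0+x_1\cdots x_a\,v_1,
\end{equation}
where the $\xi_i\in U$ are constant and not all zero, $v_0$ is a vector field on $U$, and $v_1=0$ if $a>d$. If $\F$ has isolated singularities, then $a\leq b+2$.
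\end{lemma}

\begin{proof}
A weight of $v$ has at most one negative entry, equal to $-1$, and its positive entries have sum at most $d$. Its entries in $\Omega$ are congruent modulo $d$. If one of them were $-1$, we would get $(a-1)(d-1)\leq d$, which is false. So the weight restricts to $d\ep_i$, to $0$, or to $\rho\one$ with $\rho\geq1$, and the first case occurs. This gives (\ref{nf}). On $\{y=0,\ x_1=0\}\simeq\PP^{a-2}$ only the first sum survives, and its zeros are cut out by $b$ equations. They form a set of positive dimension if $a>b+2$.
\end{proof}

\section{Foliations with Many Automorphisms}

\subsection{Finite Subgroups of $\aut(\PP^n)$}
A linear group is primitive if it does not permute the summands of any nontrivial direct sum decomposition. We quote two results.

\begin{theorem}[{Collins \cite[Theorem A]{Col}}]\label{collins}
The image in $\pgl(j,\C)$ of a finite primitive subgroup of $\gl(j,\C)$, $j\geq2$, has order at most $J(j)$. Here $J(j)=(j+1)!$, except in the following cases:
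\[
\begin{array}{c|ccccccccc}
j&2&3&4&5&6&7&8&9&12\\ \hline
J(j)/j!&30&60&1080&216&9072&288&8640&81/7&936
\end{array}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2B]{DM}}]\label{perm}
Consider a subgroup of index $\iota$ in $\Sym_s$. If $s\geq5$ and $\iota<s$, it contains $\Alt_s$. If $s\geq9$ and $\iota<\frac12\binom{s}{\lfloor s/2\rfloor}$, it contains $\Alt(\Omega)$ for some set $\Omega$ with more than $s/2$ elements.
\end{theorem}

Note that $\frac12\binom{s}{\lfloor s/2\rfloor}\geq2^s/(2s+2)$.

From now on we fix a decomposition of $V$ whose blocks are permuted by $G$, with $m$ as large as possible. The stabilizer of a block acts primitively on it. Otherwise we could split that block and carry the splitting along its orbit.

Let $m_j$ be the number of blocks of dimension $j$, and put $s=m_1$ and $t=N-s$. Blocks of dimension at least two are called \emph{higher}. Let $\Pi$ be the permutation group that $G$ induces on the blocks. Let $\Pi_1<\Sym_s$ be its subgroup fixing each higher block, and let $\iota=(\Sym_s:\Pi_1)$. Theorem \ref{collins} gives
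\begin{equation}\label{basic}
|G|\leq|A|\,|\Pi_1|\prod_{j\geq2}m_j!\,J(j)^{m_j}.
\end{equation}

\begin{definition}
A set $\Omega$ of $a$ one-dimensional blocks is \emph{dominant} if it is maximal with $\Alt(\Omega)<\Pi_1$, and if $a\geq5$ and $a>s/2$. When $s=N$ and $\Pi=\Sym_N$, we call the set of all blocks dominant even if $N\leq4$.
\end{definition}

A dominant set meets its translates, and the alternating groups of two overlapping sets generate that of their union. So a dominant set is $G$--invariant. We use for it the notation $U,b,e,A'$ of \S\ref{sym}. We also put $u=s-a$, so that $b=u+t$ and $|\Pi_1|\leq a!\,u!$.

Given $c>0$ and $\delta$ as in Proposition \ref{diag}, define
\[
Q=\frac{|G|}{N!\,c^n},\qquad\kappa=\frac\delta c,\qquad\phi_j=\frac{\delta J(j)}{j!\,c^j},\qquad\Phi=\frac1P\prod_{j\geq2}\phi_j^{m_j}.
\]
Here $P=t!/\prod_{j\geq2}m_j!\,(j!)^{m_j}$ is the number of partitions of a set of $t$ elements having $m_j$ parts of size $j$ for each $j\geq2$. By (\ref{basic}) and Proposition \ref{diag},
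\begin{equation}\label{Q1}
Q\leq\frac{c}{\delta-1}\cdot\frac{\kappa^s\,\Phi}{\iota\binom Nt}.
\end{equation}
If there is a dominant set, we can use Lemma \ref{merge} and apply Proposition \ref{diag} to $A'$. This gives
\begin{equation}\label{Q2}
Q\leq\frac{\delta}{\delta-1}\Big(\frac ec\Big)^{a-1}\Theta,\qquad\text{where }\
\Theta=\frac{\kappa^u}{\binom su}\cdot\frac{\Phi}{\binom Nt}=\frac{\kappa^u\,\Phi}{\binom Nb\binom bt}.
\end{equation}

We will study three situations:
\begin{enumerate}
\item[(I)] $|G|\geq\max\{\bF,\bH\}$;
\item[(II)] $r=1$, $d\geq3$ and $|G|\geq\max\{\bF,\bS\}$;
\item[(III)] $r=1$, $d\geq3$, the singularities are isolated and $|G|\geq\bF$.
\end{enumerate}

\subsection{Large Degree}
Two configurations need some invariant theory. Recall that the invariants of the binary icosahedral group are generated by forms of degrees $12$, $20$ and $30$. We denote the first one by $f$.

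\begin{lemma}\label{planes}
If $d\geq14$ and $V$ is the sum of two or three blocks, all of dimension two, then $|G|<\bF$.
\end{lemma}

\begin{proof}
Let $\bar G<\prod\pgl(V_i)$ be the image of the subgroup that preserves each block, so that $|G|=|A|\,|\bar G|\,|\Pi|$. The primitive subgroups of $\pgl(2,\C)$ are $\Alt_4$, $\Sym_4$ and $\Alt_5$. Hence either $|\bar G|\leq\frac25\,60^m$ or $\bar G=\Alt_5^m$.

If $\bar G=\Alt_5^m$, taking commutators shows that $\di\omega$ is fixed by a product of $m$ binary icosahedral groups. Then $S^{\alpha_i}V_i^*\otimes\bigwedge^{\gamma_i}V_i^*$ has a nonzero invariant for every term (\ref{wt}) of $\di\omega$ and every $i$. When $d\leq19$, this means that
\begin{equation}\label{ico}
\gamma_i\in\{0,2\}\text{ and }\alpha_i\in\{0,12\},\quad\text{or}\quad\gamma_i=1\text{ and }\alpha_i\in\{1,11,13,19\}.
\end{equation}

First case: $m=2$. Here $\bF=24(d-1)^3$, and $|A|\leq d+2$ by (\ref{wt}). We have $2880(d+2)<\bF$ for $d\geq14$, and $7200(d+2)<\bF$ for $d\geq20$. So we may assume that $\bar G=\Alt_5^2$ and $d\leq19$. By (\ref{ico}), $d$ is $14$ or $19$. If $d=19$, then $W=\{(20,2),(2,20)\}$ since $|\gamma|\geq2$, and $|G|\leq7200\cdot18<\bF$. If $d=14$, then
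\[
\di\omega=(\lambda_1f(z_1)+\lambda_2f(z_2))\,\sigma_1\wedge\sigma_2,
\]
where $z_i\in V_i$ and $\sigma_i$ is the form $x\,\di y-y\,\di x$ of $V_i$. Then $i_R\di\omega=0$, against (\ref{euler}).

Second case: $m=3$. Here $\bF=720(d-1)^5$. Proposition \ref{diag} gives $|A|\leq d^2+5d+7$, and $3\cdot60^3(d^2+5d+7)<\bF$. So we may assume that $\bar G=\Alt_5^3$ and $\Pi=\Sym_3$. Transpositions show that $\Lambda\supset(w_i-w_j)L$ for all $w\in W$, hence $|A|\leq(d+2)^2$. This suffices for $d\geq15$, since then $1800(d+2)^2<(d-1)^5$. If $d=14$, then $w_i\leq14$ by (\ref{ico}). Thus $|A|\leq14^2$, and $1800\cdot14^2<13^5$.
\end{proof}

\begin{proposition}\label{largedeg}
Let $d\geq14$. In each of the situations {\rm(I)--(III)} there is a dominant set, and $b\leq2$. If $b>0$, then $a\geq d+4$ and $e\geq d$. In {\rm(I)}, $b=2$ implies $e=d+1$. In {\rm(III)}, $b=0$.
\end{proposition}

\begin{proof}
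Take $c=d-1$ and $\delta=d+2$. Then $Q=|G|/\bF\geq1$ and $\kappa\leq16/13$. Also $\phi_2<2.85$, and $\phi_j<1$ for $j\geq3$. Since $P\geq\binom{t}{2m_2}(2m_2-1)!!$, we have $\Phi<2.85$. Moreover, $\Phi\leq1$ unless all higher blocks are planes and $m_2\leq3$. So (\ref{Q1}) and Lemma \ref{planes} exclude $s=0$.

Suppose that $1\leq s\leq4$. Then
\[
\frac{c\,\kappa^s}{\delta-1}\leq\frac{16}{15}\Big(\frac{16}{13}\Big)^{s-1}<2.
\]
If $t=0$, then (\ref{Q1}) forces $\iota=1$, and we are done with $b=0$. If $t>0$, it gives $Q<1$ unless $N=3$. For $N=3$ we have $r=1$, and $|G|\leq60(d+1)<\bF$.

Hence we may assume that $s\geq5$. Then $\Phi\leq\binom Nt$, and (\ref{Q1}) gives $\iota<\kappa^s$. By Theorem \ref{perm} there is a dominant set. We have $u<s/4$, since otherwise $\iota\geq\binom su\geq(s/u)^u\geq2^{s/2}$. In this range $\kappa^u/\binom su$ decreases with $u$. Considering $t=0$, $t=2$ and $t\geq3$ separately, we obtain
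\begin{equation}\label{theta}
\Theta\leq3\Big/\binom{N}{\min\{b,3\}}.
\end{equation}
Assume from now on that $b>0$. Then $\frac{16}{15}\Theta<1$, so (\ref{Q2}) gives $e\geq d$.

In (III), Lemmas \ref{shape} and \ref{field} give $e=d$ and $a\leq b+2$. Then $\binom Nb\geq\binom{2a-2}{a}\geq2^a$ and
\[
Q\leq\tfrac{16}{15}\cdot2.85\cdot\big(\tfrac{14}{13}\big)^{a}\big(\tfrac{16}{13}\big)^{a/3}2^{-a}<3.1\cdot(0.6)^a<1,
\]
a contradiction.

Put $(k,M)=(d+1,\bH)$ in (I) and $(k,M)=(d,\bS)$ in (II). In both cases $e\leq k$ and $M=(N-2)!\,d(d+1)k^{N-3}$. For $b\geq2$, (\ref{Q2}) therefore yields
\begin{equation}\label{cmp}
1\leq\frac{|G|}{M}\leq\frac{16}{15}N(N-1)\,\Theta\,\Big(\frac ek\Big)^{a-1}.
\end{equation}
Let $\theta=(d+1)/(d-1)$, so that $e/c\leq\theta\leq\exp(2/(d-1))$.

First case: $b\geq3$. By (\ref{theta}) and (\ref{cmp}), $8\leq N\leq21$. Then $Q\leq\frac{16}{15}(\frac{15}{13})^{17}\frac{3}{56}<1$, a contradiction.

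Second case: $b=2$. Here $N\geq7$ and $Q\leq3.2\,\theta^{N-3}/\binom N2$. The right side is log-convex in $N$. It is less than $1$ at $N=7$. At $N=2d+4$ it is at most $3.2\exp(58/13)/496<1$. Hence $a\geq2d+3$. In (I), $e=d$ would make the right side of (\ref{cmp}) at most $6.4\exp(-2)<1$. So $e=d+1$.

Third case: $b=1$. Here $|A'|\leq d+1$ by (\ref{wt}), so $Q\leq\theta^{N-1}/N$. This is log-convex in $N$ and equals $1$ at $N=1$. At $N=d+5$ it is at most $\exp(36/13)/19<1$. Hence $a\geq d+5$.
\end{proof}

\subsection{Large Dimension}

\begin{proposition}\label{largedim}
Let $n\geq400$. Suppose that $|G|\geq\bH$, or {\rm(II)}, or {\rm(III)} holds, and put $c=d+1$, $d$ or $d-1$, respectively. Then there is a dominant set, $b\leq2$ and $\frac{13}{14}c<e\leq c$. In {\rm(III)}, $b=0$.
\end{proposition}

\begin{proof}
Take $\delta=d+2$, $d$ or $d$, respectively. Then $c\geq2$ and $3\leq\delta\leq c+1$. Hence $\kappa\leq3/2$ and $\phi_j\leq3J(j)/(2^jj!)$, while the hypothesis gives
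\begin{equation}\label{low}
Q\geq\frac{2}{3N(N-1)}.
\end{equation}
By Theorem \ref{collins} we have $\phi_2,\phi_3\leq22.5$ and $\phi_j\leq5^j$. Also $\phi_j\leq(3/4)^j$ for $j\geq13$, and $j!\,\phi_j\leq9^j$ for $j\leq12$. Let $l$ be the total dimension of the higher blocks of dimension at most $12$. Then
\[
\Phi\leq\Big(\frac34\Big)^{t}\,\frac{12^l\,\lfloor l/2\rfloor!}{l!}\leq10^{16}\Big(\frac34\Big)^t,
\]
since the last fraction in the middle term is largest at $l=72$.

If $\iota\binom Nt\geq2^{s-2}/(N+1)$, then (\ref{Q1}) gives $Q\leq6(N+1)10^{16}(3/4)^N$, against (\ref{low}). So $\iota\binom Nt<2^{s-2}/(N+1)$. In particular $s\geq9$, and Theorem \ref{perm} provides a dominant set. If $a\leq b+2$, then $s\leq2a-1\leq N+1$ and
\[
\iota\binom Nt\geq\binom Na\geq\binom{2a-2}{a}\geq\frac{2^{2a-3}}{2a-1}\geq\frac{2^{s-2}}{N+1},
\]
which we have excluded. Thus $a\geq b+3$, and $e\leq c$ by Lemmas \ref{shape} and \ref{field}. Now (\ref{Q2}) and (\ref{low}) give
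\begin{equation}\label{low2}
\tfrac94N(N-1)\,(e/c)^{a-1}\,\Theta\geq1.
\end{equation}
On the other hand,
\[
\Theta\leq
\begin{cases}
22.5/\binom N3&\text{if }b=3,\\
5^b/\binom Nb\leq625/\binom N4&\text{if }4\leq b\leq N/6,\\
10^{16}\big(\frac{3b}{2N}\big)^b\leq10^{16}\big(\frac34\big)^{N/2}&\text{if }N/6\leq b\leq N/2.
\end{cases}
\]
For $N>400$ each line contradicts (\ref{low2}). Hence $b\leq2$ and $\Theta\leq1$, and (\ref{low2}) gives $e/c>13/14$. If $b>0$, then $Q\leq\frac32\Theta<1$, which is impossible in (III).
\end{proof}

\section{Bounds for Foliations on Projective Spaces}

It remains to study the foliations that have a dominant set $\Omega$ with $b\leq2$. We assume this in the next three statements.

\begin{lemma}\label{K}
If $b\geq1$ and $a\geq6$, there is a group $K<\gl(V)$ that acts trivially on $U$, permutes the blocks of $\Omega$ transitively and fixes every semi-invariant of $G$.
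\end{lemma}

\begin{proof}
No finite subgroup of $\pgl(2,\C)$ has $\Alt_a$ as a subquotient. So the kernel of $G\to\pgl(U)$ acts nontrivially on $\Omega$. Its image in $\Sym(\Omega)$ is normalized by $\Alt(\Omega)$, hence contains it. Take for $K$ the commutator subgroup of the preimage of this kernel in $\gl(V)$.
\end{proof}

Let $\F_{n,d}$ and $\mathcal S_{n,d}$ be the foliations by curves given, respectively, by
\[
x_0^d\partial_{x_0}+\dots+x_n^d\partial_{x_n}\qquad\text{and}\qquad(x_1^d+\dots+x_n^d)\,\partial_{x_0}+x_0^d\,\partial_{x_1}.
\]
Let $\mathcal H_{n,d}$ be the foliation given on $\C^n$ by the level sets of
\[
x_1^{d+1}+\dots+x_n^{d+1}+x_1.
\]

\begin{proposition}\label{curves}
Suppose that $r=1$, $e=d$, $b\geq1$ and $a\geq d+4$. Then $b=2$ and $|G|\leq\bS$. If equality holds, $\F$ is projectively equivalent to $\mathcal S_{n,d}$.
\end{proposition}

\begin{proof}
In (\ref{nf}) we have $v_1=0$. Since $K$ fixes $v$, the $h_i$ are equal and the $\xi_i$ are nonzero and proportional. We subtract $h_1R$ and rescale the $x_i$. Then $\F$ is given by
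\begin{equation}\label{nf2}
v'=(x_1^d+\dots+x_a^d)\,\xi+v_0',
\end{equation}
with $0\neq\xi\in U$ and $v_0'$ a vector field on $U$. If $b=1$, this foliation has degree zero. So $b=2$.

Up to a constant, $v'$ is the only field of degree $d$ defining $\F$ that takes its values in $U$. Hence it is semi-invariant. It follows that $G$ preserves $\C\xi$, so it is diagonal on $U$ in coordinates $y_0,y_1$ with $\xi=\partial_{y_0}$. The stabilizer $\widetilde G$ of $v'$ in $\gl(V)$ has order $(d-1)|G|$. The kernel of its action on $U$ has order at most $a!\,d^a$.

The weights of $v_0'$ have the form $(k,d-1-k)$ with $-1\leq k\leq d$. There are at least two of them, because every diagonal map of $U$ fixing $v_0'$ extends to an element of $\widetilde G$ by rescaling the $x_i$. So the image of $\widetilde G$ in $\gl(U)$ has order at most $(d-1)(d+1)$. Therefore $|G|\leq a!\,d^a(d+1)=\bS$. Equality requires $v_0'=\lambda y_1^d\partial_{y_0}+\mu y_0^d\partial_{y_1}$ with $\lambda\mu\neq0$, and a rescaling gives $\mathcal S_{n,d}$.
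\end{proof}

Consider the condition
\begin{equation}\label{star}
\text{every weight of $\omega$ restricts on $\Omega$ to $0$ or to some $e\ep_i$.}\tag{$*$}
\end{equation}

\begin{proposition}\label{forms}
Suppose that $b\geq1$ and $a\geq6$.
\begin{enumerate}
\item If {\rm(\ref{star})} holds, then $b=2$ and $q=1$.
\item If $b=2$, $q=1$ and $e=d+1$, then $G$ is diagonalizable on $U$. If {\rm(\ref{star})} also holds, then $|G|\leq\bH$, with equality only if $\F$ is projectively equivalent to $\mathcal H_{n,d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Some weight restricts to $0$, since otherwise $\F$ would be preserved by all the maps $(x,y)\mapsto(\lambda x,y)$. This gives a nonzero $q$--form on $U$ annihilated by $i_R$. Hence $1\leq q<b$.

(2) The part of $\omega$ of weight $(d+1)\ep_i$ on $\Omega$ has degree one in $y$ and is annihilated by $i_R$. So it equals
\[
\ell_i\,\di(x_i^{d+1})-(d+1)x_i^{d+1}\di\ell_i
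\]
for a linear form $\ell_i$ on $U$. Since $K$ fixes $\omega$, the $\ell_i$ are nonzero and proportional. After rescaling the $x_i$, they all equal one form $y_0$. The group $G$ preserves $\C y_0$, so it is diagonal on $U$ in coordinates $y_0,y_1$.

Under (\ref{star}), on the chart $\{y_0=1\}$ we have
\[
\omega=\di(x_1^{d+1}+\dots+x_a^{d+1})+p(y_1)\,\di y_1,\qquad\deg p\leq d.
\]
Since $G$ is finite, $p$ has at least two monomials. Thus $G$ acts on $y_1$ through a group of order at most $d$, with equality only if $p=\lambda+\mu y_1^d$. The kernel of this action fixes $\sum x_i^{d+1}$, so it has order at most $a!\,(d+1)^a$. As $a=n-1$, the result follows.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $\F$ be a foliation of degree $d\geq2$ on $\PP^n$, $n\geq2$, such that $\aut(\F)$ is finite. Suppose that $d\geq14$ or $n\geq400$.
\begin{enumerate}
\item $|\aut(\F)|\leq\max\{(n+1)!\,(d-1)^n,\ (n-1)!\,d\,(d+1)^{n-1}\}$.
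\item If $\F$ has dimension one and $d\geq3$, then
\[
|\aut(\F)|\leq\max\{(n+1)!\,(d-1)^n,\ (n-1)!\,d^{n-1}(d+1)\}.
\]
\item If $\F$ has dimension one and isolated singularities, and $d\geq3$, then
\[
|\aut(\F)|\leq(n+1)!\,(d-1)^n.
\]
\end{enumerate}
Each bound is attained. For $n\geq3$, a foliation that attains it is projectively equivalent to $\F_{n,d}$ or $\mathcal H_{n,d}$ in {\rm(1)}, to $\F_{n,d}$ or $\mathcal S_{n,d}$ in {\rm(2)}, and to $\F_{n,d}$ in {\rm(3)}.
\end{theorem}

\begin{proof}
Suppose that $|G|$ is at least the stated bound, so that we are in situation (I), (II) or (III). If $d\geq14$, we apply Proposition \ref{largedeg}. If $d\leq13$, we apply Proposition \ref{largedim}, which then gives $e=c$ because $c\leq14$. Either way, the conclusions of Proposition \ref{largedeg} hold. Moreover, $e=d+1$ in (I) when $d\leq13$.

First case: $b>0$ in situation (II). Then $e=d$ by Lemma \ref{shape}, and Proposition \ref{curves} gives the result.

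Second case: $b>0$ in situation (I). Either $e=d+1$, or $e=d\geq14$ and $b=1$. In the latter case $r\neq1$, by Proposition \ref{curves}. So in both cases Lemma \ref{shape} gives $q\leq b$. Each weight then has sum $d+q+1\leq d+3<a$, and the same lemma shows that (\ref{star}) holds. By Proposition \ref{forms}(1), $b=2$ and $q=1$. Hence $e=d+1$, and Proposition \ref{forms}(2) gives the result.

Third case: $b=0$. By Lemma \ref{shape}, $e\leq d-1$. (If $d=2$, we have $e=d+1$, so the lemma excludes this case.) Lemma \ref{merge} gives $|G|\leq N!\,e^n\leq\bF$. Thus equality holds, so $\Pi=\Sym_N$, $e=d-1$ and $\Lambda=(d-1)L$.

We claim that $r=1$. This needs proof only in (I), where now $d\geq14$. By (\ref{wt}), a nonconstant weight equals $\rho\one+(d-1)\ep_i$. Summing its entries gives $N\rho=q+2\leq N$. Hence $q=N-2$, as claimed.

A weight of $v$ with an entry $-1$ would have its other $n$ entries at least $d-2$. This is impossible, since $n(d-2)>d$. A constant weight is excluded by $\Lambda=(d-1)L$. So the weights of $v$ are the $(d-1)\ep_j$, that is,
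\[
v=\sum_jx_j^{d-1}\eta_j
\]
with $\eta_j$ linear and diagonal. Each $\eta_j$ is an eigenvector for the permutations of the $n$ coordinates other than $x_j$. For $n\geq3$ this forces $\eta_j\in\C\,x_j\partial_{x_j}+\C R$. Then $\F$ is given by $\sum\lambda_jx_j^d\partial_{x_j}$, and no $\lambda_j$ vanishes because $\Pi$ is transitive. A rescaling gives $\F_{n,d}$.

The bounds are attained by Examples \ref{exF} and \ref{exH} below.
\end{proof}

To check that an automorphism group is finite, we show that its identity component $G^0$ is trivial. This component preserves each irreducible component of the singular set. Recall also that a Fermat hypersurface of degree at least three has finitely many projective automorphisms.

\begin{example}\label{exF}
The singular points of $\F_{n,d}$ are those whose nonzero coordinates have the same $(d-1)$--th power. They are finitely many and contain a projective frame, so $G^0$ is trivial. Permuting the coordinates and multiplying them by $(d-1)$--th roots of unity gives $\bF$ automorphisms.

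Let $d\geq3$. The singular set of $\mathcal S_{n,d}$ consists of the Fermat hypersurface of $\{x_0=0\}$ and the points $(\zeta:1:0:\dots:0)$ with $\zeta^{d+1}=1$. It has codimension two, so the degree is $d$. The group $G^0$ fixes a hyperplane pointwise and two points outside it, hence is trivial. We can permute $x_2,\dots,x_n$, multiply them by $d$--th roots of unity, and multiply $x_0$ by $\zeta$. This gives $\bS$ automorphisms.
\end{example}

\begin{example}\label{exH}
Let $h=x_1^{d+1}+\dots+x_n^{d+1}+x_1\cdots x_k$ on $\C^n$, with $1\leq k\leq\min\{n,d\}$. It has finitely many critical points, and its level sets define a foliation of degree $d$. The corresponding pencil has smooth general member, and its only nonreduced member is supported on the hyperplane at infinity. So $G^0$ preserves this hyperplane. It also preserves the base locus, which is a Fermat hypersurface in it. Hence $G^0$ consists of maps $x\mapsto\lambda x+p$ for which $h(\lambda x+p)-\lambda^{d+1}h(x)$ is constant. The coefficients of the $x_i^d$ give $p=0$, and then $\lambda^{d+1-k}=1$. So $G^0$ is trivial.

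There are $k!\,(n-k)!\,(d+1)^{n-1}(d+1-k)$ monomial maps that multiply $h$ by a constant. For $k=1$ we get $\mathcal H_{n,d}$ and $\bH$ automorphisms. For $k=n\leq d$ we get $\bE$ automorphisms.
\end{example}

The next example shows that $14$ cannot be replaced by $13$ in (1) and (2). It uses the group of the exceptional fourfold of degree $12$ in \cite{YYZ}.

\begin{example}
On $V=(\C^2)^3$ take $v=\sum_{i=1}^3f(z_i)R_i$, where $R_i$ is the radial field of the $i$--th summand. The singular set in $\PP^5$ is the union of the threefold $\{f(z_1)=f(z_2)=f(z_3)\}$, the three surfaces $\{z_k=0,\ f(z_i)=f(z_j)\}$ and the three lines $\{z_i=z_j=0\}$. So the degree is $13$. The group $G^0$ preserves each of the lines and surfaces, hence is trivial. The stabilizer of $f$ in $\gl(2,\C)$ has order $720$. Therefore
\[
|G|\geq6\cdot720^3/12=186624000>179159040=\bF=\max\{\bF,\bH,\bS\}.
\]
\end{example}

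\section{Bounds for Foliations of Codimension One}

For $n\geq3$ the Fermat foliation does not have codimension one, and other examples take its place. Note that $\bE/\bH=n(d+1-n)/d\geq1$ if $n\leq d$.

\begin{theorem}\label{codim}
There is an integer $d_0$ with the following property. Let $\F$ be a foliation of codimension one and degree $d\geq2$ on $\PP^n$ such that $\aut(\F)$ is finite. If $n\geq400$ or $d\geq d_0$, then
\[
|\aut(\F)|\leq
\begin{cases}
\max\{\bD,\bE\}&\text{if }n\leq d,\\
\bH&\text{if }n>d.
\end{cases}
\]
This bound is attained.
\end{theorem}

\begin{proof}
Suppose that $|G|$ is at least the bound, and put $c=d+1$. Let first $n<400$ be fixed and $d$ be large. Since $\bD\sim N!\,d^n$, Proposition \ref{diag} and (\ref{basic}) force $m=N$ and $\Pi=\Sym_N$. Then $b=0$, and $e\geq d+1-n$ by Lemma \ref{merge}. If $n\geq400$, Proposition \ref{largedim} gives $b\leq2$ and $e>\frac{13}{14}c$. In both cases $2e>d+2$. The weights have sum $d+2=c+1$, so each of them restricts on $\Omega$ to $\rho\one$ or $\rho\one+e\ep_i$.

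First case: $b=0$. A nonconstant weight has $\rho\geq1$, because $e\leq d+1$. So $e\leq d+1-n$, and $|G|\leq\bD$.

Second case: $b=1$. Here $a=n\geq400$. Let $\sigma(w)$ be the sum of the entries of $w$ in $\Omega$. It is positive, since no nonzero $1$--form on a line is annihilated by $i_R$. The order of $A'$ is the greatest common divisor of the differences $\sigma(w)-\sigma(w')$, and
\[
|G|\leq n!\,e^{n-1}|A'|.
\]
By Proposition \ref{forms}(1), some weight has $\rho\geq1$. Hence $n\leq c+1$.

Suppose that $e=c$. The values of $\sigma$ are $c$ and some positive multiples of $n$ not exceeding $c+1$. If $n<c$, we get $|A'|\leq c-n$ and $|G|\leq\bE$. If $n=c$, then $A'$ would be infinite. If $n=c+1$, the part of $\omega$ with $\rho=1$ is $x_1\cdots x_n\sum\lambda_i\di x_i/x_i$, with $\sum\lambda_i=0$. By Lemma \ref{K} the $\lambda_i$ are equal. So this part vanishes, a contradiction.

Suppose that $e=c-k$ with $k\geq1$. Then $|A'|\leq c+1-\min\{n,e\}$. If $n\leq e$, then
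\[
\frac{|G|}{\bE}\leq\Big(1+\frac1{c-n}\Big)\Big(1+\frac1{c-1}\Big)^{1-n}\leq1.
\]
The last step is Bernoulli's inequality if $c-n\geq2$, and follows from $(1+1/n)^{n-1}>2$ if $c-n=1$. If $n>e$, then $\frac{13}{14}c<n\leq d+2$ and
\[
\frac{|G|}{\bH}\leq\frac nd\,(k+1)\exp\Big(-\frac{k(n-1)}{c}\Big)\leq1.01\,(k+1)\exp(-0.9k)<1.
\]

Third case: $b=2$. Here $a=n-1\geq399$. The weights lie in a simplex of side $d+2$. So $|A'|\leq(d+2)^2$ if $u=2$, and $|A'|\leq d+2$ if $t=2$. By (\ref{basic}) and Lemma \ref{merge},
\[
\frac{|G|}{\bH}\leq\beta\Big(\frac ec\Big)^{n-2},\qquad\text{where }\ \beta=\frac{\max\{2(d+2)^2,\,60(d+2)\}}{d(d+1)}.
\]
We have $\beta\leq40$ always, and $\beta<2.3$ if $d\geq28$. If $n\leq c-3$, then $\bE>2.9\,\bH>|G|$. So $n\geq c-2$. If $e<c$, then $|G|/\bH\leq\beta\exp(-(n-2)/c)<1$, both for $d\geq28$ and for $d<28$. So $e=c$.

By Proposition \ref{forms}(2) we may assume that (\ref{star}) fails. Then $c-3\leq a\leq c+1$. Decompose $U$ by the coordinates $y_0,y_1$ found in the proof of that proposition, and take $A'$ for this decomposition. Since $G$ preserves both axes of $U$, we have $|G|\leq a!\,c^{a-1}|A'|$. To compute $A'$, record each weight by its degrees in $y_0,y_1$. The weights that are nonconstant on $\Omega$ give the point $(1,0)$. Those vanishing on $\Omega$ give points $(j,c+1-j)$ with $1\leq j\leq c$. The remaining ones give points whose coordinates have sum at most $4$. If one of these last points differs from $(1,0)$, then $|A'|\leq8c<cd$. Otherwise $|A'|\leq c(c-1)=cd$. In both cases $|G|\leq\bH$.

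The values $\bH$ and $\bE$ are reached in Example \ref{exH}, and $\bD$ in the next example.
\end{proof}

\begin{example}
Let $k=d+1-n\geq1$. The foliation with first integral
\[
(x_0^k+\dots+x_n^k)^{n+1}/(x_0\cdots x_n)^k
\]
is given by $x_0\cdots x_n\sum_i\big(Nx_i^k-\sum_jx_j^k\big)\di x_i/x_i$, so it has degree $d$. The subspaces $\{x_i=x_j=0\}$ and the point $(1:\dots:1)$ are components of its singular set. Hence $G^0$ is trivial. Permutations and $k$--th roots of unity give $\bD$ automorphisms.
\end{example}

\section{Bounds for Foliations by Curves of Degree Two}

A sum of squares has infinitely many symmetries, so $\mathcal S_{n,2}$ is not available. The optimal bound changes as follows.

\begin{theorem}\label{two}
If $n$ is large enough, every foliation by curves of degree two on $\PP^n$ with finite automorphism group satisfies
\[
|\aut(\F)|\leq(n+2)!.
\]
This bound is attained by a foliation with isolated singularities.
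\end{theorem}

\begin{proof}
If $m=1$, this is Theorem \ref{collins}. Let $m\geq2$, and take $c=1$ and $\delta=2$. It suffices to show that $Q=|G|/N!$ is $O(\sqrt N)$. All implied constants are absolute.

We have $\phi_j=O(j)$. If there are at least two higher blocks, removing one of dimension $j$ divides $P$ by at least $\binom{t-1}{j-1}\geq j(t-1)/2$. So $\Phi$ is $O(1/t)$ times its value for the remaining blocks. By induction, $\Phi=O(t+1)$ always, and $\Phi=O(1)$ if there are at least two higher blocks. Since $m\geq2$, it follows that $\Phi/\binom Nt=O(1)$.

If there is no dominant set, then $2^s/\iota=O(\sqrt N)$ by Theorem \ref{perm}, and (\ref{Q1}) gives the claim. If there is one, then $\Theta=O(1)$ because $\binom su\geq2^u$. For $e=1$ we conclude by (\ref{Q2}). By Lemma \ref{shape}, only $e=2$ remains.

Let $G_1$ be the normal subgroup of $G$ that acts by a scalar on each block outside $\Omega$. If it acts trivially on $\Omega$, then $G_1=A$. In that case $|\Pi_1|$ can be replaced by $u!$ in (\ref{basic}), and $Q\leq2^a\Theta/a!=O(1)$. Otherwise $G_1$ induces at least $\Alt(\Omega)$. The commutator subgroup of its preimage in $\gl(V)$ then has the properties stated in Lemma \ref{K}. As in Proposition \ref{curves}, we can bring (\ref{nf}) to the form (\ref{nf2}). For $d=2$ this field is preserved by the orthogonal group in $x_1,\dots,x_a$, which contradicts the finiteness of $G$.

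The last assertion follows from the example below.
\end{proof}

\begin{example}
On the hyperplane $V=\{\sum x_i=0\}$ of $\C^{n+2}$, take
\[
v=\sum_i\Big(x_i^2-\frac1{n+2}\sum_jx_j^2\Big)\partial_{x_i}.
\]
It is invariant under $\Sym_{n+2}$. The singular points of the foliation are those whose coordinates take exactly two values. They are finitely many and include the orbit of $(n+1,-1,\dots,-1)$, which is a projective frame. So the automorphism group is finite.
\end{example}

\begin{thebibliography}{YYZ}

\bibitem[Col]{Col} M. J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra 319 (2008), 759--776.

\bibitem[CF]{CF} M. Corr\^ea and T. Fassarella, \emph{On the order of the automorphism group of foliations}, arXiv:1207.2382.

\bibitem[CM]{CM} M. Corr\^ea and A. Muniz, \emph{Polynomial bounds for automorphisms groups of foliations}, arXiv:1601.07945.

\bibitem[DM]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

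\bibitem[EL]{EL} L. Esser and J. Li, \emph{Hypersurfaces with large automorphism groups}, preprint, 2024.

\bibitem[MR]{MR} A. Muniz and R. Rosas, \emph{Foliations on the projective plane with finite group of symmetries}, arXiv:1806.02844.

\bibitem[SS]{SS} C. Spicer and R. Svaldi, \emph{Effective generation for foliated surfaces: results and applications}, arXiv:2104.11540.

\bibitem[Xu]{Xu} S. Xu, \emph{Birational automorphism bounds for general-type foliations on surfaces via pluricanonical indices}, arXiv:2608.29900.

\bibitem[YYZ]{YYZ} S. Yang, X. Yu and Z. Zhu, \emph{On automorphism groups of smooth hypersurfaces}, arXiv:2405.09505.

\end{thebibliography}

\end{document}
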